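\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\pre}{\preceq_p}
\newcommand{\suf}{\preceq_s}
\newcommand{\fac}{\preceq_f}
\newcommand{\sub}{\preceq_w}
\newcommand{\PS}{\textsc{PSpace}}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}

\begin{document}
\title{Deciding Trace Inclusion of Data Automata\\ on Infinite Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Data automata extend finite automata with variables over an infinite domain. Iosif, Rogalewicz and Vojnar gave a sound, possibly non-terminating procedure for inclusion between their sets of finite traces, and left infinite traces for future work. We show that inclusion of infinite traces is \PS-complete over a general class of domains, by a reduction to reachability over a derived domain of indiscernible arrays. As applications, we decide the problem for integers with order and divisibility, for strings with the factor order or with the subword order, and for strings with prefix, suffix and regular constraints together. The last result answers a question of Demri and Deters. Combining prefixes or suffixes with factors or subwords makes the problem undecidable.
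\end{abstract}

\section{Introduction}

The \emph{trace inclusion} problem takes a network $\A$ of data automata and an observer $B$ whose variables are among those of $\A$. It asks whether $B$ accepts every trace of $\A$. The main theorem of Iosif, Rogalewicz and Vojnar~\cite{irv} concerns finite traces: if their abstraction refinement procedure stops and answers positively, then the inclusion holds. We address two limitations of this theorem, namely that it does not cover liveness properties and does not guarantee termination.

Consider an automaton with string variables $c$, $a$ and $u$. At every step it keeps $c$ unchanged and may prepend text to $a$. It can emit the event $\mathbf{match}$ when $u$ is a prefix of $c$ and a suffix of the new value of $a$, but not a suffix of the old value. The observer requires that $\mathbf{match}$ occur finitely often. The inclusion holds, because $c$ has finitely many prefixes and each is matched at most once. Finite traces do not reveal this, since any finite number of matches is possible. Nor does an abstraction to lengths, since $|u|\le|c|$ and $|a|<|a'|$ can hold forever.

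Our main result (Theorem~\ref{thm:main}) is that inclusion of infinite traces is \PS-complete over every \emph{discrete form of a regressive base}. Such a domain is related to a homogeneous structure in the way that $(\nat,<)$ is related to $(\mathbb{Q},<)$, but it may carry further relations, of any arity, that interact with the order. Finite traces are a special case. Some hypothesis on the domain is unavoidable, as the problem is undecidable over $(\nat,+1)$~\cite{minsky}.

We then apply the theorem to strings (Theorem~\ref{thm:strings}). We determine the complexity for every combination of the prefix, suffix, factor and subword orders except one. For prefixes and suffixes we also allow constants and membership in regular languages.

\subsection{Overview}

An accepting run need not repeat any valuation, so we cannot simply search for a loop. We search instead for a family of finite runs, one for each pair $i<j$, that lead from the $i$-th to the $j$-th visit of a final state. A value in such a family is an array $(v_{ij})_{i<j}$. By Ramsey's theorem, we may assume that the relations between entries depend only on the order of their indices. Finitely many arrays then have a finite description, and these descriptions can be glued together step by step. One array serves as a clock, and each of the others must either be constant or keep pace with the clock.

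In the example, $c$ is constant. A prefix $u$ of $c$ cannot keep pace with the clock, so it is constant too. A match makes $u$ a suffix of $a$ at the end of the run indexed by $(0,1)$, but not at the start of the run indexed by $(1,2)$. These two values of $a$ are equal, so the search fails and the inclusion is proved.

\subsection{Related Work}

The procedure of~\cite{irv} was extended to alternating automata and to observers with hidden variables by Iosif and Xu~\cite{ix18,ix19}. These extensions are again semi-algorithms for finite traces.

On infinite traces, data automata have been studied as \emph{constraint automata}; see~\cite{dq} for a survey. Emptiness is in \PS\ over $(\nat,<)$ and $(\mathbb{Z},<)$~\cite{dd}, over linear orders in general~\cite{st}, and over strings with the prefix order~\cite{deters,kw}. Demri and Deters~\cite{deters} asked about prefixes and suffixes together. The closest result we know is by Peteler and Quaas~\cite{pq}, who settle the case of a single variable. We allow any number of variables, as well as regular constraints. Our general theorem is incomparable with~\cite{st}, which allows all order types but only unary relations besides the order.

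We borrow several ideas. Deciding reachability by tracking types in an amalgamation class is standard~\cite{bst}. Saving a configuration to turn liveness into safety comes from~\cite{bas}. Ramsey arguments for liveness appear, for instance, in~\cite{pr,bglz}, and our arrays are built in the manner of Ehrenfeucht and Mostowski~\cite{hodges}. Describing strings by the lengths of their common prefixes is taken from~\cite{deters}.

\section{Preliminary Definitions}

A \emph{data domain} $\D$ is a set with finitely many relations. A \emph{guard} is a quantifier-free formula over these relations and equality. An \emph{embedding} is an injection that preserves the relations and their complements, and hence all guards.

\subsubsection{Data Automata.}
A \emph{data automaton} (DA) has finite sets of events, of variables $\x$ and of states, an initial state, a set of final states, and finitely many rules $q\xrightarrow{\sigma,\phi}q'$, where $\phi(\x,\x')$ is a guard. A \emph{trace} is an infinite sequence $(\nu_0,\sigma_0)(\nu_1,\sigma_1)\ldots$ of valuations and events. A \emph{run} on it is a sequence $(q_0,\nu_0)(q_1,\nu_1)\ldots$ in which $q_0$ is initial and each $(\nu_i,\nu_{i+1})$ satisfies the guard of a $\sigma_i$-rule from $q_i$ to $q_{i+1}$. It is \emph{accepting} if it visits a final state infinitely often. Its \emph{values} are the elements $\nu_i(x)$. We write $\lang(A)$ for the set of accepted traces.

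\subsubsection{Trace Inclusion.}
As in~\cite{irv}, a network $\A=\langle A_1,\ldots,A_N\rangle$ stands for a product DA $\A^e$. The components that can read an event move together. The others stay in place and preserve those of their variables that no moving component has. A state of $\A^e$ is final if all its components are. Given a DA $B$ whose variables $\x_B$ are variables of $\A$, we ask whether $\lang(\A^e){\downarrow}_{\x_B}\subseteq\lang(B)$, where $\downarrow$ restricts valuations. The problem for finite traces reduces to this one: let $\A^e$ and $B$ read a fresh event forever after reaching a final state, and accept only then.

\subsubsection{Bases and Discrete Forms.}
A countable structure $M$ with finitely many relations is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. It is \emph{finitely bounded} if, for some $m$, a finite structure embeds in $M$ whenever all its substructures of size at most $m$ do. We use two standard facts~\cite{hodges}. A countable structure embeds in a homogeneous $M$ if all its finite substructures do. Further, if a class of finite structures is defined by finitely many universal axioms and has amalgamation (also over the empty structure), then it is the class of finite substructures of a finitely bounded homogeneous structure, its \emph{limit}.

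A \emph{base} is a finitely bounded homogeneous structure $M$ with a total preorder $\lesssim$ defined by a guard. We write $\ll$ for its strict part. A \emph{cut} is a $\lesssim$-downward closed subset of $M$. It is \emph{$A$-invariant} if it is preserved by all automorphisms that fix $A$ pointwise. A set $S\subseteq M$ is \emph{thin} if $\{s\in S\mid s\lesssim t\}$ is finite for each $t\in S$.

\begin{definition}
A base is \emph{regressive} if, for every finite $A$ and every element $u$, each $(A\cup\{u\})$-invariant cut that contains some $v\gg u$ is $A$-invariant.
\end{definition}

In other words, naming an element creates no new cuts above that element.

\begin{definition}
An infinite domain $\D$ is a \emph{discrete form} of a base $M$ if the relation symbols of $\D$ can be interpreted by guards of $M$ so that $\D$ is isomorphic to a thin subset of $M$, and every thin subset of $M$ embeds in $\D$.
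\end{definition}

\begin{example}
In $(\mathbb{Q},<)$, the nontrivial $A$-invariant cuts have their endpoints in $A$. Hence this base is regressive, and $(\nat,<)$ is a discrete form of it. $\blacksquare$
\end{example}

\section{From Inclusion to Emptiness}

A \emph{succinct} DA has polynomially many variables, and its states are strings of polynomial length. Its initial and final states are recognised in polynomial space. So are its steps, given the two states and the truth values of the atomic formulae over $\x\cup\x'$.

\begin{lemma}\label{lem:product}
From $\A$ and $B$ one can build in polynomial time a succinct DA $C$ such that $\lang(\A^e){\downarrow}_{\x_B}\subseteq\lang(B)$ if and only if $\lang(C)=\emptyset$.
\end{lemma}
\begin{proof}
View $B$ as a B\"uchi automaton over a finite alphabet, whose letters consist of an event and the truth values of the guards of $B$. Its rank-based complement~\cite{kv} has states of polynomial length and a transition relation that can be tested in polynomial time. Every variable of $B$ belongs to $\A$, so each step of $\A^e$ determines a letter. Let $C$ run $\A^e$ and the complement in parallel, with one more bit to combine the two acceptance conditions. \qed
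\end{proof}

\section{Deciding Trace Inclusion}

\begin{theorem}\label{thm:main}
Let $\D$ be a discrete form of a regressive base. Then emptiness of succinct DA over $\D$ is in \PS, and trace inclusion over $\D$ is \PS-complete, for infinite as well as for finite traces.
\end{theorem}

Fix the base $M$ and a DA $C$ over $\D$, which we also regard as a DA over $M$.

\subsection{Arrays}

An \emph{array} is a family $v=(v_{ij})_{i<j}$ of elements of $M$, with $i,j\in\nat$. A finite family $V$ of arrays, possibly with repetitions, is \emph{indiscernible} if the truth of each atomic statement
\[ R(v^1_{i_1j_1},\ldots,v^k_{i_kj_k}),\qquad v^1,\ldots,v^k\in V, \]
is unchanged by strictly increasing renamings of the indices. Here $R$ is equality or a relation of $M$. The \emph{scheme} of the family is the structure on $V$ that records these truth values. It has one relation for each $R$ and each order pattern of the indices, so its signature is finite. We write guards over this signature with sample indices, as in $x_{01}=y_{12}$.

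\begin{lemma}\label{lem:arrays}
The schemes are the finite substructures of a finitely bounded homogeneous structure $M^\sharp$.
\end{lemma}
\begin{proof}
A finite structure $V$ in this signature assigns truth values to the atomic statements about formal symbols $v_{ij}$. It is a scheme exactly when formal equality is a congruence and the quotient embeds in $M$. Since $M$ is homogeneous and finitely bounded, any failure is witnessed by at most $m$ symbols, where $m$ depends only on $M$ and may be taken to exceed all arities. These symbols involve at most $m$ elements of $V$ and $2m$ indices. Thus the schemes are defined by finitely many universal axioms.

For amalgamation, let the schemes $V_1,V_2$ agree on $V_0=V_1\cap V_2$. Realise both by arrays, and keep only the indices up to a large $n$. By homogeneity, we may assume that the two realisations of $V_0$ coincide. By Ramsey's theorem, the combined family is indiscernible on some set of $2m$ indices. This defines a structure on $V_1\cup V_2$ that extends $V_1$ and $V_2$. It is a scheme, since a failure would already show on $2m$ indices. \qed
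\end{proof}

\subsection{The Derived Automaton}

We define an automaton $C^\sharp$ over $M^\sharp$ that accepts by \emph{finite} runs. It has the variables $\x$ of $C$, copies $\hat\x$ of them, and a \emph{clock} $t$ that is never modified. Every configuration must satisfy
\begin{gather}
t_{01}=t_{02}\ \wedge\ t_{01}\ll t_{12},\label{eq:clock}\\
x_{12}\lesssim t_{34}\ \wedge\ (x_{01}=x_{23}\ \vee\ t_{01}\lesssim x_{12})\qquad\text{for all }x\in\x.\label{eq:pace}
\end{gather}
By (\ref{eq:clock}), the entry $t_{ij}$ depends only on $i$. Writing it as $t_i$, we have $t_0\ll t_1\ll\cdots$. Condition (\ref{eq:pace}) says that $x_{ij}\lesssim t_{j+1}$, and that either $x$ is constant or $t_{i-1}\lesssim x_{ij}$ whenever $i\ge1$.

The automaton $C^\sharp$ simulates $C$ from its initial state, evaluating guards on the entries $x_{01}$ and $x'_{01}$. Once, at a final state $f$ of its choice, it remembers $f$ and saves $\x$ in $\hat\x$. It accepts if, at least one step later, it is again in $f$ and
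\begin{equation}
x_{01}=\hat x_{12}\qquad\text{for all }x\in\x.\label{eq:link}
\end{equation}
We call the part of the run after the saving its \emph{loop}.

\begin{lemma}\label{lem:sound}
If $C^\sharp$ has an accepting run with set of values $V$, then $C$ has an accepting run in $M$ whose values lie in a thin set $\{v_{i,i+1}\mid v\in V',\ i\ge1\}$, where $V'\subseteq V$. Each step of this run involves only entries with a single index $i$.
\end{lemma}
\begin{proof}
Realise $V$ by indiscernible arrays, and let $V'$ consist of the values taken by $\x$. Reading the run at any pair $i<j$ gives a finite run of $C$. Read the whole run at $(1,2)$, and then its loop at $(2,3),(3,4),\ldots$. By (\ref{eq:link}), each part ends with the valuation with which the next one begins. The resulting run visits $f$ infinitely often.

Every entry $v_{i,i+1}$ with $v\in V'$ is $\lesssim t_k$ for some $k$. If $v$ is not constant, then $t_k\ll v_{i,i+1}$ for $i>k+1$. So only finitely many of these entries are $\lesssim t_k$, and the set is thin. \qed
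\end{proof}

The converse is the only place where we use regressiveness.

\begin{lemma}\label{lem:complete}
If $C$ has an accepting run whose values lie in an infinite thin set $S$, then $C^\sharp$ has an accepting run.
\end{lemma}
\begin{proof}
Let $\nu_0,\nu_1,\ldots$ be the valuations at the visits of a final state that recurs infinitely often. Choose $t_0\ll t_1\ll\cdots$ in $S$. As $S$ is thin, this sequence eventually exceeds every element of $S$. Put $a_i=(\nu_i,t_i)$. We pass to subsequences three times, renumbering each time.
\begin{enumerate}
\item By Ramsey's theorem, we make $(a_i)_{i\ge0}$ indiscernible, i.e.\ increasing subsequences of equal finite length satisfy the same guards. Let $F$ be the finite set $\{s\in S\mid s\lesssim t_0\}$.
\item Keeping $a_0$, we make $(a_i)_{i\ge1}$ indiscernible also for guards with parameters from $F$. Let $\rho$ be the initial part of the run, up to the visit with valuation $\nu_2$.
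\item Keeping $a_0,a_1,a_2$, we make all values of $\rho$ be $\lesssim t_3$.
\end{enumerate}

Fix $1\le i<j$, and let $A$ be the set of entries of $a_i,a_j,a_{j+1}$. We claim that
\begin{quote}
every $(A\cup F)$-invariant cut $K$ that contains some $v\gg t_0$ contains $t_{i-1}$.
\end{quote}
Indeed, $v\gg u$ for all $u\in F$. Regressiveness lets us remove the elements of $F$ one at a time, so $K$ is $A$-invariant. By indiscernibility and homogeneity, some automorphism fixes $A$ and maps $t_0$ to $t_{i-1}$. Since $t_0\in K$, the claim follows.

Take an automorphism $g$ that fixes $F$ and maps $a_1,a_2,a_3$ to $a_i,a_j,a_{j+1}$. If all values of $\rho$ are in $F$, put $g_{ij}=g$. Otherwise let $z$ be a $\lesssim$-least value of $\rho$ outside $F$. Then $z\gg t_0$, and so $g(z)\gg t_0$. Consider the orbit of $g(z)$ under the automorphisms that fix $A\cup F$. Its downward closure is an $(A\cup F)$-invariant cut. By the claim, one of these automorphisms, say $g'$, satisfies $t_{i-1}\lesssim g'g(z)$. Put $g_{ij}=g'g$.

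For every value $v$ of $\rho$, define $v_{ij}=g_{ij}(v)$, and define the clock by $t_{ij}=t_i$. We always have $v_{ij}\lesssim t_{j+1}$. If $v\in F$, its array is constant, and otherwise $t_{i-1}\lesssim v_{ij}$. Moreover, $g_{ij}(\rho)$ is a finite run of $C$, and $g_{ij}(\nu_2)=\nu_j=g_{jk}(\nu_1)$. All these properties survive when we restrict the indices to an infinite set. By Ramsey's theorem, we can choose this set so that the arrays become indiscernible. Replacing each value of $\rho$ by its array then gives a run that satisfies (\ref{eq:clock})--(\ref{eq:link}). \qed
\end{proof}

\begin{example}\label{ex:intervals}
The lemma fails for general bases. Let $M$ be the limit of the finite sets of intervals $[l,r]$ with pairwise distinct endpoints. Its relations compare endpoints, and $\lesssim$ compares left endpoints. Let $C$ keep an interval $c$ fixed and, in each of infinitely many rounds, walk from $c$ to a target above the previous target. A step from $x$ to $x'$ must exhibit an interval $y$ with $l(x')<r(x)<l(y)$. The thin set $\{[2n,2n+3]\mid n\in\nat\}$ carries an accepting run. However, in a thin set each $x$ has finitely many successors, so the rounds must become arbitrarily long. The runs produced by Lemma~\ref{lem:sound} have rounds of bounded length, so $C^\sharp$ accepts nothing. $\blacksquare$
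\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

An accepting run of $C$ over $\D$ lies in an infinite thin subset of $M$, and a run in any thin subset can be moved into $\D$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\lang(C)\ne\emptyset$ if and only if $C^\sharp$ has an accepting run. The following nondeterministic procedure searches for one.
\begin{enumerate}
\item Start in the initial state, and guess the scheme of the initial values of the variables of $C^\sharp$.
\item If the current state and scheme satisfy the acceptance condition, accept.
\item Guess a next state and a scheme on the current and next values that extends the current scheme. Check that $C^\sharp$ allows this step.
\item Forget the current values, and go to step 2.
\end{enumerate}
Every accepting run yields a successful execution. Conversely, the schemes guessed in a successful execution can be realised one after another in $M^\sharp$, by homogeneity. A scheme on polynomially many elements has polynomial size, and by Lemma~\ref{lem:arrays} it is recognised by checking its substructures of constant size against a fixed table. For succinct $C$, the procedure therefore uses polynomial space. Savitch's theorem turns it into a terminating deterministic \PS\ algorithm, and Lemma~\ref{lem:product} gives the upper bound for inclusion. The lower bound holds already for finite automata without variables. \qed

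\section{Strings and Other Data Domains}

Let $\Gamma$ be a finite alphabet containing $0$ and $1$. We write $\pre$, $\suf$, $\fac$ and $\sub$ for the prefix, suffix, factor and scattered subword orders on $\Gamma^*$.

\begin{theorem}\label{thm:strings}
Trace inclusion over $\Gamma^*$ has the following complexity.
\begin{enumerate}
\item With $\fac$ alone, or with $\sub$ alone, it is \PS-complete.
\item With $\pre$, $\suf$ and membership in regular languages, it is decidable. It is \PS-complete for every fixed finite set of regular languages, and also with $\pre$, $\suf$ and word constants given in the input.
\item With one of $\pre,\suf$ together with one of $\fac,\sub$, it is undecidable, even for finite traces.
\end{enumerate}
\end{theorem}

By the usual translation into B\"uchi automata~\cite{dd}, the upper bounds carry over to satisfiability of LTL with these constraints, which is the setting of~\cite{deters}. The rest of this section proves the theorem.

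\subsection{Divisibility, Factors and Subwords}

Consider the finite sets with a partial order $\sqsubseteq$ and a linear order $\le$ that extends it. To amalgamate two of them, take any linear order that extends both linear orders, and the transitive closure of the two partial orders. Let $M_{po}$ be the limit, with $\le$ as $\lesssim$.

Suppose that $x,y\notin A$ lie in the same interval determined by $A$. We can amalgamate $A\cup\{x\}$ and $A\cup\{y\}$ with $x$ above $y$, so an $A$-invariant cut that contains $x$ contains $y$. Hence the nontrivial $A$-invariant cuts have their endpoints in $A$, and $M_{po}$ is regressive.

\begin{lemma}
The domains $(\nat_{>0},\mid,\le)$ and $(\Gamma^*,\fac)$ are discrete forms of $M_{po}$.
\end{lemma}
\begin{proof}
Both are isomorphic to thin subsets, with words in shortlex order (by length, then lexicographically). Conversely, enumerate a thin set in increasing order. For divisibility, choose for each $x$ a prime $p_x$ larger than all earlier images, and map $x$ to $\prod_{y\sqsubseteq x}p_y$. For factors, map the $n$-th element $x$, where $n\ge1$, to $10^n1$ followed by the images of all $y\sqsubset x$. Then $10^n1$ occurs in the image of $z$ exactly when $x\sqsubseteq z$. \qed
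\end{proof}

The subword order is not a discrete form of $M_{po}$, because it has no infinite antichains. Data automata cannot detect this difference.

\begin{lemma}
A DA $C$ has an accepting run over $(\Gamma^*,\sub)$ if and only if $C^\sharp$ has one over $M_{po}^\sharp$.
\end{lemma}
\begin{proof}
With the shortlex order, $(\Gamma^*,\sub)$ is a thin subset of $M_{po}$, so Lemma~\ref{lem:complete} gives one direction. For the other, take the run and the thin set $S$ from Lemma~\ref{lem:sound}, and write $v_i$ for $v_{i,i+1}$. For each non-constant $v\in V'$ and all $k\ge h+7$, add the pair $(v_h,v_k)$ to $\sqsubseteq$. Let $\sqsubseteq'$ be the transitive closure. Since $v_h\le t_{h+2}<t_{k-1}\le v_k$, it is a partial order contained in $\le$.

We check that $u_i\sqsubseteq'w_i$ implies $u_i\sqsubseteq w_i$. If $u$ is constant, indiscernibility shows that $\{z\mid u_i\sqsubseteq z\}$ is closed under the added pairs. Otherwise, a path from $u_i$ to $w_i$ stays between $t_{i-1}$ and $t_{i+2}$. An added pair $(v_h,v_k)$ on it would have $h\ge i-3$ and $k\le i+3$, which is impossible. So the run remains valid in $(S,\sqsubseteq')$.

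This order is a union of finitely many chains $S_1,\ldots,S_d$, at most seven for each array. Let $n_j(x)$ be the finite number of $y\in S_j$ with $y\sqsubseteq'x$. Then $x\sqsubseteq'z$ if and only if $n_j(x)\le n_j(z)$ for all $j$. Hence $x\mapsto0^{n_1(x)}1\cdots0^{n_d(x)}1$ is an embedding into the subword order. \qed
\end{proof}

This proves part 1 of Theorem~\ref{thm:strings}.

\subsection{Prefixes and Suffixes}

Let $\mathcal{W}=(\Gamma^*,\pre,\suf,\le)$, where $\le$ is the shortlex order.

\begin{lemma}\label{lem:presuf}
$\mathcal{W}$ is a discrete form of a regressive base.
\end{lemma}
\begin{proof}
Consider finite linearly ordered sets with two symmetric binary maps $\delta_p,\delta_s$ into a common linear order of \emph{levels}, such that
\begin{gather*}
\delta(x,z)\ge\min(\delta(x,y),\delta(y,z))\quad\text{for }\delta\in\{\delta_p,\delta_s\},\\
\delta_p(x,x)=\delta_s(x,x)=:\ell(x),\qquad x\le y\Rightarrow\ell(x)\le\ell(y).
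\end{gather*}
It follows that $\delta(x,y)\le\ell(x)$. We present the maps by $4$-ary relations that compare their values. The class is then given by finitely many universal axioms.

To amalgamate $X_1$ and $X_2$ over $X_0$, merge their orders of levels in any way, identifying the levels of $X_0$, and add a least level $\bot$. For $x\in X_1\setminus X_0$ and $y\in X_2\setminus X_0$, put
\[\delta(x,y)=\max_{z\in X_0}\min(\delta(x,z),\delta(z,y)),\]
with value $\bot$ if $X_0$ is empty. For each $\lambda>\bot$, the relation $\delta\ge\lambda$ is the transitive closure of the union of two partial equivalences that agree on $X_0$. This gives the first axiom. Finally, sort the elements by $\ell$ and merge the two linear orders within each level. Let $M$ be the limit, and let $x\lesssim y$ mean $\ell(x)\le\ell(y)$.

Suppose that $\ell(x)$ and $\ell(y)$ lie in the same open interval determined by the levels of a finite set $A$. We can amalgamate over $A$ with $\ell(x)>\ell(y)$, so an $A$-invariant cut that contains $x$ contains $y$. The nontrivial $A$-invariant cuts are therefore of the form $\ell<\lambda$ or $\ell\le\lambda$, for a level $\lambda$ of $A$. Adding $u$ to $A$ adds only levels that are at most $\ell(u)$, so $M$ is regressive.

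Interpret $x\pre y$ as $x\le y\wedge\delta_p(x,y)=\ell(x)$, and similarly $\suf$. Taking for $\delta_p,\delta_s$ the lengths of the longest common prefix and suffix makes $\mathcal{W}$ a thin subset of $M$.

Conversely, let $S$ be thin. By the axioms, $\pre$ and $\suf$ are partial orders on $S$ in which the predecessors of each element form a finite chain. In increasing order of $x$, define
\[\theta(x)=P\,0^{n}\,1\,0^{n}\,T.\]
Here $P$ and $T$ are the images of the parents of $x$ for $\pre$ and $\suf$, or empty if there is no parent, and $n=n_x$ exceeds the lengths of all earlier images. Then $\theta$ preserves the three orders, and the lengths of the images increase strictly.

Suppose that $u<x$ and that $\theta(u)$ is a prefix of $\theta(x)$. If $\theta(u)$ were longer than $P$, it would have the form $P0^j$. But then $n_u\ge|P|$, so its central $1$ would lie beyond $P$, a contradiction. Hence $\theta(u)$ is a prefix of $P$, and $u\pre x$ by induction. Suffixes are symmetric. \qed
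\end{proof}

\subsection{Regular Constraints}

Let $h:\Gamma^*\to H$ be a morphism onto a finite monoid that recognises the given languages. We call $h(w)$ the \emph{value} of $w$. We may assume that $h^{-1}(1)=\{\varepsilon\}$. We may also assume that every finite class $h^{-1}(m)$ is a singleton, since splitting the finite classes into singletons again gives a congruence of finite index.

We use three standard facts about Green's relations in a finite monoid~\cite{pin}.
\begin{itemize}
\item If $mn\mathrel{\gJ}m$ then $mn\gR m$, and dually for $\gL$.
\item A $\gJ$-class that contains $m$, $n$ and $mn$ contains an idempotent.
\item In a $\gJ$-class with an idempotent, each $m$ equals $mm'm$ for some $m'$ in the class.
\end{itemize}

A structure is \emph{encoded} in $\mathcal{W}$ if its elements are tuples of words with a tag from a finite set, the tag determines the length of the tuple, and its domain and relations are defined by guards of $\mathcal{W}$ for each choice of tags.

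\begin{lemma}\label{lem:regular}
One can compute a structure $N$ encoded in $\mathcal{W}$ such that $N$ and $(\Gamma^*,\pre,\suf,(h^{-1}(m))_{m\in H})$ embed in each other.
\end{lemma}
\begin{proof}
For $w\ne\varepsilon$, let $\alpha(w)$ be the longest prefix whose value is not $\gJ$-equivalent to $h(w)$, and let $a(w)$ be the letter after it. Define the suffix $\omega(w)$ and the letter $b(w)$ before it symmetrically.

For growing $\gJ$-upward closed sets $I\subseteq H$, we construct an encoded structure $N_I$ and embeddings $\eta:h^{-1}(I)\to N_I$ and $\theta:N_I\to h^{-1}(I)$. We maintain three properties.
\begin{itemize}
\item In $N_I$, the tag determines $h$, $a$ and $b$, and it specifies $\alpha$ and $\omega$ as tagged subtuples.
\item Both embeddings respect $\alpha,\omega,a,b$.
\item All components of $\eta(w)$ are $\le w$.
\end{itemize}
We start with the set $I_0$ of values with singleton classes, and represent their words by tags alone. Now let $J$ be a maximal $\gJ$-class outside $I\supseteq I_0$. If $h(u)\in I$ and $h(w)\in J$, then $w\not\pre u$, and $u\pre w$ holds exactly when $u\pre\alpha(w)$. We take this and its dual as definitions in $N_{I\cup J}$. It remains to represent the words with value in $J$ and the relations among them.

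\smallskip\noindent\emph{Case 1: $J$ contains no idempotent.}
Let $h(w)\in J$. Call the minimal occurrences of factors with value in $J$ its \emph{windows}. They occupy intervals $[l_1,r_1],\ldots,[l_n,r_n]$ with increasing endpoints. Two disjoint windows would give an idempotent in $J$, so all windows contain $r_1$. The values of the words $w[l_k,r_1]$ are pairwise distinct, since an equality for $k<k'$ would let us shorten window $k$ to $[l_{k'},r_k]$. Hence $n\le|H|$.

Put $l_0=0$ and $r_{n+1}=|w|+1$. The \emph{pieces} of $w$ are the words $c_k=w[l_k+1,r_{k+1}-1]$ for $0\le k\le n$. Their values are in $I$. Window $k$ is either a letter between $c_{k-1}$ and $c_k$, or a word $boa$ with $a,b\in\Gamma$, $bo\suf c_{k-1}$ and $oa\pre c_k$. In the latter case $h(oa)$ is not $\gJ$-equivalent to $h(o)$, as otherwise $h(boa)\gR h(bo)$. With the dual argument, this gives
\begin{equation}
\omega^{j}(c_{k-1})=o=\alpha^{j'}(c_k)\label{eq:overlap}
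\end{equation}
for unique $j,j'\in[1,|H|]$.

Describe $w$ by its pieces and a tag that gives, for each window, its letter or the data $b,a,j,j'$. Conversely, take a description with pieces of value in $I$ that satisfies (\ref{eq:overlap}), has the indicated letters $b,a$ next to each overlap, and has windows of value in $J$. It glues into a word whose value is determined by the tag and the values of the pieces and overlaps. A factor of this word that contains none of the listed windows lies inside a piece. So if the word has value in $J$, the given description is its own.

We thus have a bijection between $h^{-1}(J)$ and a set of descriptions defined without quantifiers. A word $u$ in this set is a prefix of $w$ exactly when its windows and all but its last piece are the first windows and pieces of $w$, and its last piece is a prefix of the corresponding piece of $w$. This condition and its dual are quantifier-free too, and $\alpha(w)=c_0$, $\omega(w)=c_n$. Define the new elements and relations by the same formulae over $N_I$, and extend $\eta$ and $\theta$ piecewise.

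\smallskip\noindent\emph{Case 2: $J$ contains an idempotent $e$ with $h^{-1}(e)\subseteq z^*$ for a primitive word $z$.}
Let $K>0$ be the length of a word with value $e$. Every word with value in or above $J$ is a factor of a power of $z$. Conversely, every such factor of length at least $2K$ has value in $J$. Thus only finitely many words have values strictly above $J$, and these values are in $I_0$.

Represent the words of length below $2K$ by tags. A longer word $w$ is determined by its starting position within $z$ and by $|w|=qK+r$, where $q\ge2$ and $0\le r<K$. Since $e$ is idempotent, the starting position and $r$ determine $h(w)$. They also determine $\alpha(w)$, $\omega(w)$, $a(w)$ and $b(w)$. Put them in the tag, and represent $q$ by the $(q-1)$-th word in shortlex order. Among these words, being a prefix or suffix means having the same starting or ending position within $z$, respectively, and no greater length. This representation is a bijection, and we let $\eta$ and $\theta$ be mutually inverse on it.

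\smallskip\noindent\emph{Case 3: otherwise.}
Let $e\in J$ be idempotent. Two words $u,v$ of value $e$ do not commute, so $z_0=uv$ and $z_1=vu$ are distinct words of equal length and value $e$.

The new elements are the triples $(x,\beta,y)\in N_I\times\Gamma^*\times N_I$ with tags $(m,a,b)$ such that $m\in J$, $h(x)h(a)\gR m$, $h(b)h(y)\gL m$, and all components of $x$ and $y$ are $\le\beta$. For such an element we put $h=m$, $\alpha=x$ and $\omega=y$. Order the new elements first by $\beta$ and then lexicographically by the remaining data. This order $\unlhd$ is defined by guards, and each element has finitely many predecessors in it. Let $u\pre w$ mean that $u$ and $w$ have the same $(x,a)$, that $\beta_u\pre\beta_w$, and that $u\unlhd w$. Define $\suf$ dually. In both orders, the predecessors of an element form a finite chain. The map $\eta(w)=(\eta(\alpha(w)),w,\eta(\omega(w)))$, with the tags of $w$, is an embedding.

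Along $\unlhd$, define
\[\theta(w)=P\,s\,z_0^{\,n}z_1z_0^{\,n}\,s'\,T.\]
Here $P$ is the image of the $\pre$-parent of $w$ among the new elements, or $\theta(x)a$ if there is none, and $T$ is dual. We have $m=h(P)p=qh(T)$ for some $p,q\in H$, and $m=mgeg'm$ for some $g,g'\in H$. Choose $s,s'$ of length at most $|H|$ with values $pg$ and $g'q$. Then $\theta(w)$ has value $m$. Choose $n=n_w$ greater than $|H|+1$ plus the greatest length of an earlier new image. The word $\theta(w)$ begins with $\theta(x)a$ and ends with $b\theta(y)$, so $\theta$ respects $\alpha,\omega,a,b$. It is injective and preserves $\pre$ and $\suf$.

Suppose that an earlier new element $u$ has $\theta(u)\pre\theta(w)$ and $|\theta(u)|>|P|$. Then $\theta(u)$ is a prefix of $Psz_0^n$. We claim that the central factor $z_0z_1$ of $\theta(u)$ starts beyond $Ps$. If $P$ is the image of a parent, then $u$ comes after that parent, so $n_u>|P|+|H|+1$. If $P=\theta(x)a$, then $P$ is the shortest prefix of $\theta(u)$ with value in $J$. It is then a prefix of the first factor in the definition of $\theta(u)$, and $n_u>|H|+1$ suffices. So $z_0z_1$ is a factor of $z_0^n$ and has period $|z_0|$, contradicting $z_0\ne z_1$.

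Therefore $\theta(u)\pre\theta(w)$ implies $\theta(u)\pre P$. Since $\theta(u)$ has a proper prefix with value in $J$, the word $P$ is the image of a parent, and $u\pre w$ by induction. Suffixes are symmetric, so $\theta$ is an embedding.

\smallskip
The case distinction and the encodings are effective, and we take $N=N_H$. \qed
\end{proof}

Two structures that embed in each other have the same nonempty DA. A succinct DA over $N$ is simulated by one over $\mathcal{W}$, which keeps the tags in its state. By Lemma~\ref{lem:presuf} and Theorem~\ref{thm:main}, inclusion is decidable, and it is in \PS\ for fixed $h$.

For constants given in the input, let $h$ put each factor of a constant in a class of its own, and all other words in one further class. This monoid has polynomial size. The construction applies only Case~3, once, and produces polynomially many tags and one word per variable. A constant is replaced by a variable with the appropriate value under $h$. This proves part 2 of Theorem~\ref{thm:strings}.

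\subsection{The Undecidable Combinations}

Let $\sqsubseteq$ be $\fac$ or $\sub$. By reversal, it suffices to combine it with $\pre$. We build a DA that keeps two words $X,Y$ and a prefix $o$ of $X$ unchanged. A \emph{pointer} is a pair $(s,t)$ of prefixes of $X$, initially $(o,o)$. It \emph{advances} to $(s',t')$ by guessing prefixes $y,z$ of $Y$ such that
\[s\not\sqsubseteq y,\quad y\not\sqsubseteq s',\qquad t\sqsubseteq z\sqsubseteq t',\qquad t\pre s'.\]

\begin{lemma}\label{lem:pointers}
Let $(s_n,t_n)$ and $(\bar s_n,\bar t_n)$ be the values of two pointers after $n$ advances. For even $n,m\ge2$, we have $t_n\pre\bar s_m$ if and only if $n<m$. Moreover, for suitable $X,Y,o$, any prescribed number of advances is possible.
\end{lemma}
\begin{proof}
Suppose that $\bar s_k\pre t_k$. Let $\bar y$ and $z$ be the witnesses of the next advances. If $z\pre\bar y$, then $\bar s_k\sqsubseteq\bar y$, which is excluded. So $\bar y\pre z$. If now $t_{k+1}\pre\bar s_{k+1}$, then $\bar y\sqsubseteq\bar s_{k+1}$, which is excluded too. By induction, $\bar s_k\prec_p t_k$ for all $k\ge1$ and any two pointers, equal or not. In particular $s_k\prec_p t_k\pre s_{k+1}$. For $m\le n$ we obtain $\bar s_m\prec_p t_m\pre t_n$. For $m\ge n+2$ we obtain
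\[t_n\pre s_{n+1}\prec_p\bar t_{n+1}\pre\bar s_{n+2}\pre\bar s_m.\]

For the second statement, let $X=(0^K1^K)^L$, $Y=(1^K0^K)^L$ and $o=0$. A prefix of length $i\ge1$ of one of these words is $\sqsubseteq$ the prefix of length $j$ of the other exactly when $i+K\le j$. Take $|t_n|=1+2nK$ and $|s_n|=1+2n(K-1)$, with witnesses of the lengths halfway between consecutive values. All conditions hold while $n<K$, provided that $L$ is large enough. \qed
\end{proof}

Represent each counter of a two-counter machine by two pointers, and begin by advancing every pointer twice. An increment advances the first pointer twice, and a decrement advances the second twice. Lemma~\ref{lem:pointers} provides exact zero tests. The DA can therefore reach its final state exactly when the machine halts, which is undecidable~\cite{minsky}. Taking an observer with the empty language proves part 3 of Theorem~\ref{thm:strings}.

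\section{Conclusions}

Over discrete forms of regressive bases, inclusion of infinite traces reduces to reachability over a derived homogeneous domain, and is \PS-complete. Two questions remain open. First, we do not know whether the problem is decidable for discrete forms of all bases. Example~\ref{ex:intervals} shows that periodic counterexamples no longer suffice there. Second, Theorem~\ref{thm:strings} does not cover the factor and subword orders used together, without prefixes or suffixes.

\end{document}
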